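\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\cc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xeq}{X_{\mathrm{eq}}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}\quad}

\begin{document}
\title{The size of the structure group of an Ellis semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the possible sizes of the structure group $\HH$ of the Ellis semigroup of an arbitrary compact metric system. Either the elements of $\HH$ are determined by their values on a countable set, in which case $\HH$ is countable or has cardinality $\cc=2^{\aleph_0}$, or else $|\HH|=2^\cc$.

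Among minimal PI flows of abelian groups, the first alternative holds exactly for the proximal extensions of equicontinuous flows. This completes a theorem of Kellendonk. No such rigidity holds in general: up to a direct factor $\Z$, the structure group of any minimal metric flow, and in particular any countable group, is the structure group of a minimal homeomorphism.

The main tool is a perfect set theorem for the range of a minimal idempotent, a set which need not be Borel.
\end{abstract}
\maketitle

\section{Introduction}
By a \emph{system} $(X,T)$ we mean a compact metric space $X$ together with a monoid $T$ of continuous self-maps. If $T$ is a group, we speak of a \emph{flow}. The closure of $T$ in $X^X$ is the \emph{Ellis semigroup} $E=E(X)$. Its size obeys the dynamical Bourgain--Fremlin--Talagrand dichotomy: a flow is either \emph{tame}, with $|E|\le\cc$, or it satisfies $|E|=2^\cc$ \cite{GM}.

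This dichotomy does not say which part of a non-tame semigroup is large. The smallest two-sided ideal of $E$, its \emph{kernel}, is a Rees matrix semigroup $I\times\HH\times\Lambda$. Here $I$ and $\Lambda$ index the minimal right and left ideals, and
\[
\HH=\HH(X)=uEu\qquad(u\text{ a minimal idempotent})
\]
is the \emph{structure group}, also known as the Ellis group of $E$. Kellendonk \cite{Kel} asked what can be said about the sizes of the three factors. Glasner and Glasner \cite{GG} proved that $|\Lambda|=2^\cc$ for minimal flows which are not PI (proximal-isometric). Fuhrmann and Liu \cite{FL} showed that a minimal Floyd--Auslander system has more than $\cc$ minimal idempotents precisely when it is non-tame.

The systems of \cite{FL} are almost automorphic, so their structure group is just the maximal equicontinuous factor $\Xeq$. The same holds for every minimal flow of an abelian group which is a proximal extension of $\Xeq$ \cite{ABKL}. In the other direction, $|\HH|=2^\cc$ for primitive aperiodic bijective substitutions \cite{KY}. More generally, Kellendonk \cite{Kel} obtained $|\HH|=2^\cc$ for minimal flows of abelian groups under two assumptions: proximality is not transitive, and the differences of the singular points of $\Xeq$ (those whose fibre contains a non-trivial proximal pair) generate a subgroup of uncountable index. To our knowledge, there has been no general criterion for $\HH$ to be large, and cardinalities strictly between $\cc$ and $2^\cc$ had not been excluded.

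The present article gives such a criterion for all systems, makes it explicit for PI flows, and shows how varied the small structure groups are outside that class.

\paragraph{Main results}
The group $\HH$ acts faithfully on $\Omega=uX$. A set $C\subseteq\Omega$ is a \emph{base} if the identity $u$ is the only element of $\HH$ that fixes every point of $C$. Adapting a term from \cite{FL}, we call $\mathcal T\subseteq\Omega$ a \emph{choice domain for $\HH$} if every subset of $\mathcal T$ is of the form $\{z\in\mathcal T: hz\ne z\}$ with $h\in\HH$.

\begin{introthm}\label{thm:1}
For every system $(X,T)$, the following are equivalent.
\begin{enumerate}
\item $|\HH|=2^\cc$.
\item $\HH$ has no countable base.
\item There is an uncountable choice domain for $\HH$.
\item There is a choice domain for $\HH$ of cardinality $\cc$.
\item The minimal left ideal $Eu$ is not a proximal extension of a metrisable system.
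\end{enumerate}
If these conditions fail, then $\HH$ is countable or $|\HH|=\cc$.
\end{introthm}

The heart of the theorem is (2)$\Rightarrow$(4). Selecting points one at a time only produces $2^{\aleph_1}$ elements, and $2^{\aleph_1}$ may equal $\cc$. The usual perfect set theorems, such as Mycielski's \cite{Myc}, do not apply either, because $\Omega$ need not be Borel. (In the non-tame systems of \cite{FL}, there are more than $\cc$ different sets $uX$.) We instead run Mycielski's Cantor scheme with sections of closed invariant relations in place of small balls. Such sections survive the application of $u$. Regarding $\Omega$ as a relational structure in this way is close to Hrushovski's treatment of Ellis groups in model theory \cite{Hr}.

Our second result restricts the small groups. It involves the $\tau$-topology and the derived subgroups $\HH\supseteq\HH'\supseteq\HH''$, which are recalled in Section~\ref{sec:tau}.

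\begin{introthm}\label{thm:2}
Let $(X,T)$ be a flow. If $|\HH|<2^\cc$, then the $\tau$-topology is second countable and $\HH''=\HH'$. Consequently, the following hold if $(X,T)$ is minimal and PI.
\begin{enumerate}
\item[(a)] Either $(\HH,\tau)$ is a compact metrisable group or $|\HH|=2^\cc$.
\item[(b)] If $T$ is abelian, then $|\HH|=2^\cc$ if and only if $X\to\Xeq$ is not proximal.
\end{enumerate}
In particular, a minimal point-distal flow of an abelian group has $|\HH|=2^\cc$ if and only if it is not almost automorphic.
\end{introthm}

Kellendonk's assumptions imply that the flow is point-distal and not almost automorphic. So the last statement contains his theorem and needs no condition on the position of the singular points. A precursor of (b) is Glasner's theorem that regular PI metric flows of abelian groups are equicontinuous \cite{G92}; in a regular flow, a single point is a base. Part (a) may be compared with the theorem of Basso and Zucker \cite{BZ} that minimal tame flows have Hausdorff structure groups.

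The PI assumption cannot be dropped, even for a single homeomorphism.

\begin{introthm}\label{thm:3}
For every minimal flow $(Y,G)$, there is a minimal homeomorphism of a compact metric space with structure group $\Z\times\HH(Y)$. For every countable group $\Gamma$, there is a minimal homeomorphism of the Cantor set with structure group $\Z\times\Gamma$.
\end{introthm}

Every countable group is known to embed into the automorphism group of a minimal Cantor system \cite{Zu}. Theorem~\ref{thm:3} concerns the whole structure group and therefore requires control of all minimal self-joinings.

\paragraph{Outline}
Section~\ref{sec:prelim} fixes notation and recalls the classical results we use. The perfect set theorem is proved in Section~\ref{sec:prep}. Sections~\ref{sec:large}, \ref{sec:PI} and \ref{sec:real} contain the proofs of Theorems~\ref{thm:1}, \ref{thm:2} and \ref{thm:3}, respectively.

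\section{Preliminaries and background}\label{sec:prelim}

\subsection{The structure group and invariant relations}
We refer to \cite{Aus,HS} for the following facts. An idempotent $u\in E$ is \emph{minimal} if it lies in the kernel or, equivalently, if $uEu$ is a group. Minimal idempotents exist, and the isomorphism type of $uEu$ does not depend on $u$. In a minimal system, every point is fixed by a minimal idempotent. We fix $u$ and write $\HH=uEu$ and $\Omega=uX$. Thus $\Omega$ is the set of fixed points of $u$. It carries the metric $d$ of $X$.

The semigroup $E$ acts coordinatewise on every power $X^I$, and the orbit closure of $a\in X^I$ is $Ea$. A \emph{relation} is a closed set $R\subseteq X^I$ with $TR\subseteq R$. Every relation satisfies $ER\subseteq R$.

\begin{lem}\label{lem:basic}
Let $a\in\Omega^I$.
\begin{enumerate}
\item[(a)] $Ea\cap\Omega^I=\HH a$.
\item[(b)] Every relation which meets $Ea$ contains $a$. In particular, $Ea$ is minimal.
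\item[(c)] For every net $(h_i)$ in $\HH$, there is $h\in\HH$ with the following property: if $b$ is a tuple in $\Omega$ and $R$ is a relation with $(b,h_ib)\in R$ eventually, then $(b,hb)\in R$.
\end{enumerate}
\end{lem}
\begin{proof}
If $pa\in\Omega^I$, then $pa=upua$. This gives (a). If $pa\in R$, then $upua\in R$, and applying the inverse of $upu$ in $\HH$ gives (b). For (c), take $h=upu$, where $p\in E$ is a cluster point of the net.
\end{proof}

For $x,y\in X$, put
\[
\delta(x,y)=\inf_{t\in T}d(tx,ty).
\]
Each set $\{\delta\ge\eps\}$ is a relation. Hence $\delta(hx,hy)=\delta(x,y)$ for $x,y\in\Omega$ and $h\in\HH$. Applying Lemma~\ref{lem:basic}(b) to the diagonal shows that $\delta(x,y)>0$ for distinct $x,y\in\Omega$.

\begin{lem}\label{lem:countable}
Every system $(W,T)$ has a countable family $\mathcal R(W)$ of closed invariant sets with the following property. If $R$ is closed and invariant and $O\supseteq R$ is open, then $R\subseteq R'\subseteq O$ for some $R'\in\mathcal R(W)$.
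\end{lem}
\begin{proof}
Take the sets $\{w:Tw\subseteq K\}$, where $K$ runs through the finite unions of closures of members of a countable base of the topology.
\end{proof}

\subsection{The $\tau$-topology and PI flows}\label{sec:tau}
In this subsection, $T$ is a group. For $p\in E$ and $A\subseteq E$, let $p\circ A$ be the set of all limits $\lim t_ia_i$ with $t_i\in T$, $t_i\to p$ and $a_i\in A$. For the next statement, see \cite[Chapter~IX]{G76} and \cite[Appendix~A]{Rz}.

\begin{fact}\label{fact:tau}
\leavevmode
\begin{enumerate}
\item[(a)] Both $p(q\circ A)$ and $p\circ(qA)$ are contained in $(pq)\circ A$.
\item[(b)] The map $A\mapsto\HH\cap(u\circ A)$ is the closure operator of a compact $T_1$ topology $\tau$ on $\HH$, for which left and right translations are homeomorphisms.
\item[(c)] Let $F$ be a $\tau$-closed subgroup, and let $F'$ be the intersection of all $\tau$-closed neighbourhoods of $u$ in $F$. Then $F'$ is a $\tau$-closed normal subgroup of $F$, and $F/F'$ is a compact Hausdorff topological group.
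\end{enumerate}
\end{fact}

Iterating $F\mapsto F'$ and intersecting at limit ordinals yields the \emph{derived series} of $\HH$. A minimal flow is \emph{PI} if it has a minimal proximal extension which is built from the one-point flow by a transfinite tower of proximal and equicontinuous extensions. Minimal point-distal flows are PI \cite{V,E73}.

\begin{thm}[{\cite{EGS}, \cite[Chapter~X]{G76}}]\label{thm:EGS}
Let $(X,T)$ be a minimal flow.
\begin{enumerate}
\item[(a)] If $X$ is PI, then the derived series of $\HH$ reaches the trivial group.
\item[(b)] If $T$ is abelian and $\HH'$ is trivial, then $X\to\Xeq$ is proximal.
\end{enumerate}
\end{thm}

The references use the structure group $\mathbb G$ of $\beta T$ and the stabiliser $A\le\mathbb G$ of a point of $\Omega$. There, (a) says that $A$ contains a term of the derived series of $\mathbb G$, and (b) rests on the fact that $\mathbb G'A$ is the stabiliser of the corresponding point of $\Xeq$. The two formulations agree because the natural epimorphism $\mathbb G\to\HH$ has kernel $\bigcap_g gAg^{-1}$ and, being $\tau$-continuous and $\tau$-closed, maps derived series onto derived series.

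\section{Preparations}\label{sec:prep}
Throughout this section, $(X,T)$ is an arbitrary system.

\subsection{Definable sets}
\begin{defn}
A set $D\subseteq\Omega^m$ is \emph{definable} if $D=\{z\in\Omega^m:(a,z)\in R\}$ for some $n\ge0$, some $a\in\Omega^n$ and some relation $R\subseteq X^{n+m}$.
\end{defn}

\begin{lem}\label{lem:def}
\leavevmode
\begin{enumerate}
\item[(a)] Definable sets are closed in $\Omega^m$. Definability is preserved by finite intersections, finite products, coordinate projections, and fixing some coordinates at points of $\Omega$.
\item[(b)] A decreasing sequence of non-empty definable sets has non-empty intersection.
\item[(c)] The complement in $\Omega^m$ of a definable set is a countable union of definable sets.
\end{enumerate}
\end{lem}
\begin{proof}
In (a), only projections need comment. The projection of a relation $R$ is a relation. Moreover, if $a$ and $z$ have entries in $\Omega$ and $(a,z,w)\in R$, then $(a,z,uw)\in R$. So a witness $w$ can always be chosen with entries in $\Omega$.

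For (b), let $D_k$ be defined by $a_k$ and $R_k$. Pick $z_k\in D_k$ and let $z\in X^m$ be a limit point of $(z_k)$. Then $(a_k,z)\in R_k$ for all $k$. Hence $uz\in\bigcap_kD_k$.

For (c), let $D$ be defined by $a$ and $R$, where we may assume $R\neq\emptyset$. The sets
\[
R_j=\{y:\operatorname{dist}(ty,R)\ge1/j\text{ for all }t\in T\}
\]
are relations disjoint from $R$. If $z\in\Omega^m\setminus D$, then the compact set $E(a,z)$ misses $R$ by Lemma~\ref{lem:basic}(b). Thus $(a,z)\in R_j$ for some $j$.
\end{proof}

The following notion is an approximate version of being fixed by a stabiliser.

\begin{defn}
Let $\eps>0$. A point $z\in\Omega$ is \emph{$\eps$-determined} by $a\in\Omega^n$ if $\delta(z,hz)<\eps$ for every $h\in\HH$ with $ha=a$.
\end{defn}

\begin{lem}\label{lem:det}
For every $\eps>0$ and $n\ge0$, the set
\[
P_n^\eps=\{(a,z)\in\Omega^{n+1}:z\text{ is $\eps$-determined by }a\}
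\]
is a countable union of definable sets.
\end{lem}
\begin{proof}
Call a relation $R\subseteq X^{n}\times X$ \emph{thin} if $(b,y),(b,y')\in R$ implies $\delta(y,y')<\eps$. If $R$ is thin, then $R\cap\Omega^{n+1}\subseteq P_n^\eps$, because $(a,z)\in R$ and $ha=a$ give $(a,hz)\in R$.

Conversely, let $(a,z)\in P^\eps_n$. We claim that $W=E(a,z)$ is thin. Suppose that $(b,y),(b,y')\in W$ and $\delta(y,y')\ge\eps$. By Lemma~\ref{lem:basic}(a), $u(b,y)=g(a,z)$ for some $g\in\HH$. Then $g^{-1}(b,y)=(a,z)$ and $g^{-1}(b,y')=(a,w)$, where $w\in\Omega$ and $\delta(z,w)\ge\eps$. Using Lemma~\ref{lem:basic}(a) again, we get $(a,w)=h(a,z)$ for some $h\in\HH$. This contradicts $(a,z)\in P_n^\eps$.

Since $\{\delta\ge\eps\}$ is closed, compactness shows that all relations inside a sufficiently small neighbourhood of $W$ are thin. Hence $W$ lies in a thin member of $\mathcal R(X^{n+1})$. So $P_n^\eps$ is the union of the sets $R\cap\Omega^{n+1}$ over the thin $R\in\mathcal R(X^{n+1})$.
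\end{proof}

\subsection{A perfect set theorem for the range of a minimal idempotent}
\begin{prop}\label{prop:perfect}
For each $n\ge0$, let $P_n\subseteq\Omega^{n+1}$ be a countable union of definable sets. For $C\subseteq\Omega$, put
\[
\langle C\rangle=\{z\in\Omega:(a,z)\in P_n\text{ for some }n\ge0\text{ and }a\in C^n\}.
\]
Suppose that $\langle C\rangle\ne\Omega$ for every countable $C$. Then there is a family $(z_s)_{s\in\{0,1\}^\N}$ in $\Omega$ such that $(z_{s_0},\dots,z_{s_n})\notin P_n$ whenever $s_0,\dots,s_n$ are pairwise distinct.
\end{prop}
\begin{proof}
Call a subset of $\Omega$ \emph{small} if it lies in $\langle C\rangle$ for some countable $C$, and \emph{large} otherwise. Countable unions of small sets are small, and $\Omega$ is large. For a large set $A$, let $A^*$ consist of those $z\in A$ all of whose neighbourhoods meet $A$ in a large set. As $\Omega$ is second countable, $A\setminus A^*$ is small. So $A^*$ is large.

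\medskip\noindent\textbf{Step 1.} \emph{Let $A_0,\dots,A_n\subseteq\Omega$ be large and definable, let $z_i\in A_i^*$, and let $D\subseteq\Omega^{n+1}$ be a definable set not containing $(z_0,\dots,z_n)$. Then there are large definable sets $B_i\subseteq A_i$ such that $B_0\times\dots\times B_n$ misses $D$.}

We use induction on $n$. Let $n=0$. Since $D$ is closed and $z_0\in A_0^*\setminus D$, the set $A_0\setminus D$ is large. By Lemma~\ref{lem:def}, it is a countable union of definable sets. One of them is large, and we take it as $B_0$.

Let $n\ge1$. The set $\{w:(z_0,\dots,z_{n-1},w)\in D\}$ is definable and does not contain $z_n$. By the case $n=0$, it is disjoint from some large definable $B_n\subseteq A_n$. Consider
\[
D'=\{y\in\Omega^n:(y,w)\in D\text{ for some }w\in B_n\}.
\]
This set is definable by Lemma~\ref{lem:def}(a), and it does not contain $(z_0,\dots,z_{n-1})$. The induction hypothesis, applied to $D'$, provides $B_0,\dots,B_{n-1}$.

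\medskip\noindent\textbf{Step 2.} \emph{If $A_0,\dots,A_n$ are large and definable and $D\subseteq P_n$ is definable, then there are large definable sets $B_i\subseteq A_i$ whose product misses $D$.}

Choose any $z_i\in A_i^*$ for $i<n$. As $A_n^*$ is large, it contains a point $z_n\notin\langle\{z_0,\dots,z_{n-1}\}\rangle$. Then $(z_0,\dots,z_n)\notin D$, and Step~1 applies.

\medskip\noindent\textbf{Step 3.}
List definable sets $D_j\subseteq P_{n(j)}$, $j\ge1$, such that each $P_n$ is the union of the $D_j$ with $n(j)=n$. We construct large definable sets $A_w$, indexed by finite binary words, beginning with $A_\emptyset=\Omega$. Suppose that they are given for words of length $k-1$. For each such word $w$, start with $A_{w0}=A_{w1}=A_w$. By finitely many applications of Step~2, shrink these sets until
\begin{equation}\label{eq:scheme}
(A_{w_0}\times\dots\times A_{w_{n(j)}})\cap D_j=\emptyset
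\end{equation}
for all $j\le k$ and all pairwise distinct words $w_0,\dots,w_{n(j)}$ of length $k$. Later shrinking does not affect the instances of \eqref{eq:scheme} already obtained.

By Lemma~\ref{lem:def}(b), we can pick $z_s\in\bigcap_kA_{s|k}$ for every $s\in\{0,1\}^\N$. If $s_0,\dots,s_n$ are distinct, then so are their initial words of length $k$ for all large $k$. By \eqref{eq:scheme}, the tuple $(z_{s_0},\dots,z_{s_n})$ lies in no $D_j$ with $n(j)=n$.
\end{proof}

\section{No countable base implies a large structure group}\label{sec:large}
We first treat the main implication of Theorem~\ref{thm:1}. The passage to arbitrary subsets at the end of the proof adapts the products of elements with disjoint supports used in \cite{KY,Kel}.

\begin{lem}\label{lem:large}
If $\HH$ has no countable base, then there is a choice domain for $\HH$ of cardinality $\cc$.
\end{lem}
\begin{proof}
Write $\langle C\rangle_\eps$ for the set of points which are $\eps$-determined by a finite tuple from $C$. Suppose that for every $k\geq 1$ there is a countable $C_k$ with $\langle C_k\rangle_{1/k}=\Omega$. Any $h\in\HH$ fixing $\bigcup_kC_k$ pointwise then satisfies $\delta(z,hz)=0$, and hence $hz=z$, for all $z\in\Omega$. So $\bigcup_kC_k$ is a countable base, contrary to our assumption.

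We may therefore fix $\eps>0$ such that $\langle C\rangle_\eps\ne\Omega$ for all countable $C$. By Lemma~\ref{lem:det}, Proposition~\ref{prop:perfect} applies to the sets $P_n^\eps$. It yields points $z_s$, $s\in\{0,1\}^\N$, none of which is $\eps$-determined by finitely many of the others. They are pairwise distinct because every point is $\eps$-determined by itself.

Fix $s$. For each finite set of indices $r\ne s$, some element of $\HH$ fixes the corresponding points $z_r$ and moves $z_s$ by at least $\eps$ with respect to $\delta$. These elements form a net, so Lemma~\ref{lem:basic}(c) gives $h_s\in\HH$ with
\[
h_sz_r=z_r\quad(r\ne s),\qquad\delta(z_s,h_sz_s)\ge\eps .
\]

Now let $J\subseteq\{0,1\}^\N$. For finite $F\subseteq J$, let $g_F$ be the product of the $h_s$, $s\in F$, in any order. Then $g_F$ fixes $z_r$ for $r\notin J$. For $s\in F$, we can write $g_F=gh_sg'$, where $g$ and $g'$ fix $z_s$. Thus
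\[
\delta(z_s,g_Fz_s)=\delta(gz_s,gh_sz_s)\ge\eps .
\]
Lemma~\ref{lem:basic}(c), applied to the net $(g_F)$, gives an element of $\HH$ which moves $z_s$ exactly when $s\in J$.
\end{proof}

In what follows, we list a countable base as a sequence $c\in\Omega^\N$, allowing repetitions. Elements of $\HH$ that agree on $c$ are equal.

\begin{lem}\label{lem:small}
If $\HH$ has a countable base $c$, then $\HH$ is countable or $|\HH|=\cc$. Moreover, every choice domain for $\HH$ is countable.
\end{lem}
\begin{proof}
Let $N=Ec\subseteq X^\N$. We claim that $h\mapsto E(c,hc)$ is a bijection from $\HH$ onto the set of minimal subsets of $N\times N$. If $E(c,hc)=E(c,h'c)$, then $(c,h'c)=g(c,hc)$ for some $g\in\HH$. This forces $g=u$ and $h'=h$. Further, each minimal subset of $N\times N$ contains a point fixed by $u$. That point has the form $(gc,g'c)$ with $g,g'\in\HH$, so the subset contains $(c,g^{-1}g'c)$. This proves the claim.

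The invariant sets form a closed subset of the hyperspace of non-empty closed subsets of $N\times N$. An invariant set $W$ is minimal if and only if for every $k$ there is a finite $F\subseteq T$ with
\[
\max_{w,w'\in W}\ \min_{t\in F}\ d(tw,w')<1/k ,
\]
where $d$ now denotes a metric on $N\times N$. This inequality is an open condition on $W$. Hence the minimal sets form a $G_\delta$ subset of a compact metric space, and such a set is countable or has cardinality $\cc$.

Suppose that $\mathcal T$ is an uncountable choice domain. For $z\in\mathcal T$, choose $h_z\in\HH$ which moves $z$ and no other point of $\mathcal T$. Since $N$ is second countable, there is $z\in\mathcal T$ such that $h_zc=\lim_nh_{z_n}c$ for some $z_n\in\mathcal T\setminus\{z\}$. Let $p\in E$ be a cluster point of $(h_{z_n})$. Then $upu$ agrees with $h_z$ on $c$, but it fixes $z$. This is a contradiction.
\end{proof}

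\begin{proof}[Proof of Theorem~\ref{thm:1}]
Lemma~\ref{lem:large} gives (2)$\Rightarrow$(4). Clearly (4) implies (3), and it implies (1) because $|X^X|\le2^\cc$. By Lemma~\ref{lem:small}, each of (1) and (3) implies (2), and the final assertion holds. It remains to show (2)$\Leftrightarrow$(5).

Let $c$ be a countable base. Then $p\mapsto pc$ is a factor map from $Eu$ onto the metrisable system $Ec$. If $p,q\in Eu$ and $pc=qc$, then $up$ and $uq$ are elements of $\HH$ that agree on $c$. Hence $up=uq$, so $p$ and $q$ are proximal.

Conversely, let $\pi$ be a proximal factor map from $Eu\subseteq X^X$ onto a metrisable system. By the Stone--Weierstrass theorem, there is a countable $C\subseteq X$ such that $\pi(p)$ depends only on $p|_C$. If $h\in\HH$ fixes $uC$ pointwise, then $h|_C=u|_C$, so $h$ and $u$ are proximal. Thus $qh=qu$ for some $q\in E$. This gives $(uqu)h=uqu$, that is, $h=u$. So $uC$ is a base.
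\end{proof}

\section{Small structure groups of PI flows are Hausdorff}\label{sec:PI}
In this section, $(X,T)$ is a flow, and topological notions in $\HH$ refer to $\tau$.

\begin{lem}\label{lem:second}
Suppose that $\HH$ has a countable base $c$. Then $\tau$ is second countable. Moreover, if $A,B\subseteq\HH$ are closed, then so are $A^{-1}$ and $AB$.
\end{lem}
\begin{proof}
Let $N=Ec$. For a relation $R\subseteq N\times N$, put $[R]=\{h\in\HH:(c,hc)\in R\}$. For $A\subseteq\HH$, let $R_A$ be the closure of $\{(tc,thc):t\in T,\ h\in A\}$. We claim that
\begin{equation}\label{eq:closure}
\HH\cap(u\circ A)=[R_A].
\end{equation}
The inclusion $\subseteq$ follows from the definitions. Conversely, let $g\in\HH$ and $(c,gc)=\lim(t_ic,t_ih_ic)$ with $h_i\in A$. Passing to a subnet, we may assume that $t_i\to p$ and $t_ih_i\to q\in Eu$. Then $pc=c$ and $qc=gc$, so $upu=u$ and $uq=g$. Since $q\in p\circ A=p\circ(uA)$, Fact~\ref{fact:tau}(a) gives $g=uq\in(upu)\circ A=u\circ A$. This proves \eqref{eq:closure}.

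As $R_{[R]}\subseteq R$, it follows that the closed sets are exactly the sets $[R]$. By Lemma~\ref{lem:countable}, each of them is an intersection of sets $[R']$ with $R'\in\mathcal R(N\times N)$. Hence $\tau$ is second countable.

The transpose of $R$ defines $[R]^{-1}$. Finally, given relations $R,S\subseteq N\times N$, consider the relation
\[
Q=\{(x,z):(x,y)\in R\text{ and }(y,z)\in S\text{ for some }y\in N\}.
\]
If $g\in[R]$ and $h\in[S]$, then $(gc,ghc)\in S$, so $gh\in[Q]$. Conversely, let $k\in[Q]$, with witness $y$. Then $uy$ is a witness as well, and $uy=gc$ for some $g\in\HH$. Thus $g\in[R]$ and $g^{-1}k\in[S]$. So $[R][S]=[Q]$ is closed.
\end{proof}

\begin{lem}\label{lem:derived}
If $\HH$ has a countable base, then $\HH''=\HH'$.
\end{lem}
\begin{proof}
Put $K=\HH'$ and $L=\HH''$, and suppose that $h\in K\setminus L$. Let $\mathcal B_0$ be a countable family of closed sets, stable under finite intersections, such that every closed set is an intersection of members of $\mathcal B_0$. Let $\mathcal B$ consist of those sets $B=B_0L$, with $B_0\in\mathcal B_0$, for which
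\begin{equation}\label{eq:avoid}
h\notin(B^{-1}B)^3 .
\end{equation}
By Lemma~\ref{lem:second}, these sets are closed, as are all products formed below.

We first show that $\mathcal B$ covers $\HH$. For decreasing sequences of closed sets, we have $\bigcap_nA_nC_n=(\bigcap_nA_n)(\bigcap_nC_n)$. Indeed, if $k$ lies in the left-hand side, then the closed sets $A_n\cap kC_n^{-1}$ are non-empty and decreasing, so they have a common point. Given $g\in\HH$, choose $B_n\in\mathcal B_0$ decreasing to $\{g\}$. Then the sets $((B_nL)^{-1}B_nL)^3$ decrease to $L$. Hence $g\in B_nL\in\mathcal B$ for large $n$.

Next, let $\mathcal B_1$ consist of those $B\in\mathcal B$ for which $K\subseteq B^{-1}B\Phi$ for some finite set $\Phi$. We show that the sets $BK$, $B\in\mathcal B_1$, cover $\HH$. Fix $g\in\HH$. The sets $g^{-1}B\cap K$, $B\in\mathcal B$, are closed unions of cosets of $L$, and they cover $K$. By Baire's theorem, one of them has an image with non-empty interior in the compact Hausdorff group $K/L$. For this $B$, we have $K\subseteq g^{-1}B\Phi$ with $\Phi$ finite. Pick $b\in B\cap gK$. Then $g\in BK$ and $K=b^{-1}gK\subseteq B^{-1}B\Phi$, as required.

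We now apply Baire's theorem in the compact Hausdorff group $\HH/K$. It gives $B\in\mathcal B_1$ and a finite set $\Psi$ with $\HH=\Psi BK$. Therefore
\[
\HH=\Psi S\Phi,\qquad\text{where }S=BB^{-1}B .
\]
So finitely many homeomorphic images of the closed set $S$ cover $\HH$, and $S$ must have an interior point $s$. Then $s^{-1}S$ is a closed neighbourhood of $u$ and thus contains $K$. We conclude that $h\in S^{-1}S=(B^{-1}B)^3$, which contradicts \eqref{eq:avoid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
If $|\HH|<2^\cc$, then $\HH$ has a countable base by Theorem~\ref{thm:1}. The first assertion now follows from Lemmas~\ref{lem:second} and \ref{lem:derived}.

Suppose in addition that $X$ is minimal and PI. The derived series is constant from $\HH'$ onwards, so $\HH'$ is trivial by Theorem~\ref{thm:EGS}(a). Hence $\HH$ is a second countable compact Hausdorff group. This proves (a). If $T$ is abelian, then $X\to\Xeq$ is proximal by Theorem~\ref{thm:EGS}(b). Conversely, if $T$ is abelian and $X\to\Xeq$ is proximal, then $\HH\cong\Xeq$ \cite{ABKL,Kel}, so $|\HH|\le\cc$. This proves (b).

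Finally, point-distal minimal flows are PI. For such a flow, $X\to\Xeq$ is proximal exactly when some fibre is a singleton: a proximal fibre through a distal point is a singleton, and an extension of minimal flows with a singleton fibre is proximal.
\end{proof}

\section{Minimal homeomorphisms with prescribed structure group}\label{sec:real}

\subsection{From arbitrary groups to a single homeomorphism}
A minimal homeomorphism $\sigma$ of $Z$ is \emph{doubly minimal} if any two points from different orbits form a pair with dense orbit in $Z\times Z$. Infinite doubly minimal subshifts exist \cite{King,W}. Skew products are a familiar way of transferring examples to $\Z$-actions; see \cite{GW,GG}. We use one over a doubly minimal base, with a cocycle that is continuous except at one point.

\begin{prop}\label{prop:transfer}
For every minimal flow $(Y,G)$, there is a minimal homeomorphism $S$ of an infinite compact metric space $X$ with $\HH(X)\cong\Z\times\HH(Y)$. If $Y$ is zero-dimensional, then $X$ is a Cantor set.
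\end{prop}
\begin{proof}
Replacing $G$ by a countable subgroup that is dense in the uniform metric does not change $E(Y)$. So we may list $G$ as $(g_k)_{k\ge1}$, with each element occurring infinitely often. Let $(Z,\sigma)$ be an infinite doubly minimal subshift. Fix $z_*,z_0\in Z$ on different orbits. Put $z_j=\sigma^jz_0$, and let $Z_0$ be the complement of the orbit of $z_*$.

\medskip\noindent\textbf{The cocycle.}
Set $n_0=0$. Suppose that $n_{k-1}$ and clopen sets $U_1,\dots,U_{k-1}$ not containing $z_*$ have been chosen. By minimality, there are $n_k>m_k\ge n_{k-1}$ with
\[
z_{m_k}\notin U_1\cup\dots\cup U_{k-1},\qquad d(z_{m_k},z_*)<1/k,\qquad d(z_{n_k},z_0)<1/k .
\]
Let $U_k$ be a clopen neighbourhood of $z_{m_k}$ of diameter less than $1/k$. Choose it so small that it misses the earlier $U_i$, the point $z_*$, and all $z_j$ with $0\le j<n_k$ and $j\ne m_k$.

Let $\phi\colon Z\to G$ take a value $a_k$ on $U_k$ and the value $1$ elsewhere. It is locally constant away from $z_*$. Define $\phi_n$, $n\in\Z$, by $\phi_0=1$ and $\phi_{n+1}(z)=\phi(\sigma^nz)\phi_n(z)$. In the product $\phi_{n_k}(z_0)$, the factor $a_k$ occurs exactly once, and no $a_l$ with $l>k$ occurs. We can therefore choose the $a_k$ successively so that
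\begin{equation}\label{eq:values}
\phi_{n_k}(z_0)=g_k\qquad(k\ge1).
\end{equation}

\medskip\noindent\textbf{The system.}
The map
\[
\iota\colon Z_0\times Y\to Z\times Y^\Z,\qquad\iota(z,y)=\big(z,(\phi_n(z)y)_{n\in\Z}\big),
\]
is continuous. Let $X$ be the closure of its image, and let $S$ be the product of $\sigma$ and the shift. Then $S^n\iota(z,y)=\iota(\sigma^nz,\phi_n(z)y)$, so $SX=X$. Let $\pi\colon X\to Z$ be the projection. By continuity of $\iota$, we have $\pi^{-1}(z_0)=\iota(\{z_0\}\times Y)$. We identify this fibre with $Y$.

Let $E_0=\{p\in E(X):pY\subseteq Y\}$. This is a closed subsemigroup, and restriction to $Y$ is a continuous homomorphism $r\colon E_0\to Y^Y$. We claim that $r(E_0)=E(Y)$. If $p=\lim S^{j_i}$ lies in $E_0$, then the zeroth $Y$-coordinate shows that $r(p)=\lim\phi_{j_i}(z_0)\in E(Y)$. Conversely, let $g\in G$ and let $p$ be a cluster point of the $S^{n_k}$ along those $k$ with $g_k=g$. By \eqref{eq:values} and $z_{n_k}\to z_0$, we have $p\in E_0$ and $r(p)=g$. As $r(E_0)$ is closed, the claim follows.

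A non-empty closed invariant subset of $X$ meets the fibre $Y$. By the claim and the minimality of $(Y,G)$, it contains $Y$. It then contains all the sets $\iota(\{z_j\}\times Y)$, whose union is dense in $X$. So $X$ is minimal. If $Y$ is zero-dimensional, then so is $X$, and an infinite minimal system has no isolated points.

\medskip\noindent\textbf{The structure group.}
Choose a minimal idempotent $u\in E(X)$ that fixes a point $x_0\in Y$. Then $u\in E_0$. For $x\in uX$, the pair $(x_0,x)$ has a minimal orbit closure, and hence so does $(z_0,\pi x)$. Since $Z\times Z$ is not minimal, double minimality shows that $\pi x$ lies on the orbit of $z_0$. Thus
\begin{equation}\label{eq:fibres}
uX\subseteq\bigcup_{n\in\Z}S^nY .
\end{equation}
In particular, each $h\in\HH(X)$ maps $Y$ into $S^nY$ for a unique $n$. As $h$ commutes with $S$, this defines a homomorphism $\HH(X)\to\Z$. Its kernel is $\HH_0=uE_0u$, and it sends the central element $Su$ to $1$. Hence $\HH(X)\cong\Z\times\HH_0$.

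By \eqref{eq:fibres}, an element of $\HH_0$ is determined by its restriction to $Y$. So $\HH_0$ is isomorphic to $r(\HH_0)=r(u)E(Y)r(u)$. Since this is a group, $r(u)$ is a minimal idempotent of $E(Y)$. Therefore $\HH_0\cong\HH(Y)$.
\end{proof}

\subsection{Countable groups}
The next construction uses marker automorphisms in the manner of Hedlund \cite{Hed}.

\begin{prop}\label{prop:countable}
Every countable group $\Gamma$ is the structure group of a zero-dimensional minimal flow $(Y,G)$.
\end{prop}
\begin{proof}
We may assume that $\Gamma$ is non-trivial. Let $V$ be the graph on $\Gamma\times(\Gamma\setminus\{1\})$ in which $(g,\gamma)$ is joined to $(g\gamma,\gamma)$. The group $\Gamma$ acts freely on $V$ by left multiplication in the first coordinate. All degrees are at most two, so every partial proper $3$-colouring extends to a proper $3$-colouring.

Let $F$ be the compact space of proper $3$-colourings of $V$. The induced action of $\Gamma$ on $F$ is free, because $(\gamma f)(\gamma,\gamma)=f(1,\gamma)\ne f(\gamma,\gamma)$. Put $Y=F^\N$, with the diagonal action of $\Gamma$. Let $G$ be the group of all homeomorphisms of $Y$ commuting with $\Gamma$. For $f\in F$, write $\bar f=(f,f,\dots)$.

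\medskip\noindent\textbf{Claim.} \emph{For $f\in F$, the $G$-orbit of $\bar f$ is dense. If $f'\notin\Gamma f$, then the orbit closure of $(\bar f,\bar f')$ contains $Y\times\{\bar f'\}$.}

Fix $y^*\in Y$ and $m\geq 1$. View $F^m$ as the space of proper colourings of the disjoint union $V_m$ of $m$ copies of $V$, and let $W\subseteq V_m$ be finite. It suffices to find $\psi\in G$ such that $\psi\bar f$ agrees with $y^*$ on $W$ and, if $f'\notin\Gamma f$, such that $\psi\bar f'$ agrees with $\bar f'$ on $W$.

Let $W_1$ consist of $W$ and its neighbours, and let $B$ consist of $W_1$ and its neighbours. There is $e'\in F^m$ that agrees with $y^*$ on $W$ and with $e=(f,\dots,f)$ outside $W_1$. Let $\kappa$ be the involution of $F^m$ which exchanges the patterns $e|_B$ and $e'|_B$ on $B$, and fixes all colourings that show neither pattern. It preserves properness, since it changes colours only in $W_1$ and every edge meeting $W_1$ lies in $B$.

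The set $\Phi=\{g\in\Gamma:gB\cap B\ne\emptyset\}$ is finite. Choose a clopen neighbourhood $U\subseteq F$ of $f$ with $gU\cap U=\emptyset$ for $g\in\Phi\setminus\{1\}$. If $f'\notin\Gamma f$, we also require $f'\notin\Phi U$. Define $\psi(y)$ by applying $g\kappa g^{-1}$ to $(y_1,\dots,y_m)$ for every $g\in\Gamma$ with $y_{m+1}\in gU$, and leaving the other coordinates unchanged. These operations read and alter only the sets $gB$, which are pairwise disjoint by the choice of $U$. Hence $\psi$ is a well-defined continuous involution commuting with $\Gamma$. On $B$, it changes $\bar f$ into $e'$. If $f'\notin\Gamma f$, it leaves $\bar f'$ unchanged on $B$. This proves the claim.

\medskip
Let $y,y'\in Y$, and let $(f,f')$ be a limit point of the sequence $(y_n,y_n')$. All permutations of the coordinates belong to $G$, so the orbit closure of $(y,y')$ contains $(\bar f,\bar f')$. By the claim, $(Y,G)$ is minimal. Moreover, this orbit closure meets the graph of some $\gamma\in\Gamma$: either $f'=\gamma f$, or the orbit closure meets the diagonal.

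The elements of $\Gamma$ commute with $E(Y)$, so their graphs are relations and they preserve $\Omega=uY$. By Lemma~\ref{lem:basic}(b), $\Omega$ is a single $\Gamma$-orbit. Fix $y\in\Omega$ and define $\gamma_h\in\Gamma$ by $hy=\gamma_h^{-1}y$ for $h\in\HH(Y)$. Then $h\mapsto\gamma_h$ is a homomorphism. It is injective because $h$ commutes with $\Gamma$ and $\Omega=\Gamma y$. It is surjective because $\HH(Y)y=\Omega$, by minimality and Lemma~\ref{lem:basic}(a).
\end{proof}

Propositions~\ref{prop:transfer} and \ref{prop:countable} together prove Theorem~\ref{thm:3}.

\end{document}
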